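\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BNcx}{\mathcal{C}}
\newcommand{\Filt}{\mathcal{F}}
\newcommand{\SL}{\mathit{sl}}
\newcommand{\SZ}{\mathit{SZ}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\xbar}{x_{|}}
\newcommand{\dpsi}{\psi^{\mathit{diff}}}

\begin{document}

\title{On flype invariance of the filtered Plamenevskaya invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  In~\cite{LNS}, Lipshitz, Ng and Sarkar lifted Plamenevskaya's
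  invariant of transverse links to the filtered Bar-Natan complex, and
  proved that the lift cannot detect negative flypes. In this paper we
  give a shorter proof of their theorem, in which no Reidemeister map
  is evaluated: the image of the invariant is pinned down by its labels
  on the part of the diagram that the flype leaves alone. We also show
  that their difference invariant is preserved by all negative flypes,
  which they had proved under a sign restriction.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A link in $\R^3$ is \emph{transverse} if it is nowhere tangent to the
contact planes $\ker(dz-y\,dx)$. The topological type and the
self-linking number $\SL$ of such a link do not determine it up to
transverse isotopy, as was discovered by Etnyre--Honda~\cite{EH} and
Birman--Menasco~\cite{BM}. The examples of Birman and Menasco are pairs
of closed braids that differ by a \emph{negative flype}. This move has
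since become a standard first test for transverse invariants.

Plamenevskaya~\cite{Pla} found a transverse invariant in Khovanov
homology, and Lipshitz--Ng--Sarkar~\cite{LNS} refined it to a cycle
$\psi$ in filtration level $\SL$ of the Bar-Natan complex. The main
theorem of their paper, \cite[Theorem~4.15]{LNS}, says that both
invariants fail the test: the map induced by a negative flype takes
$\psi$ to $\pm\psi+\delta\phi$, where $\phi$ also lies in filtration
level $\SL$. The content of the theorem is the bound on the filtration
level of $\phi$. It is not automatic, because the flype passes through
a negative stabilization, which lowers $\SL$ by $2$.

The proof in~\cite{LNS} follows $\psi$ through the flype one move at a
time. It computes the effect on $\psi$ of the transverse Markov moves
(Theorem~4.2 there) and of negative stabilization and destabilization
(Proposition~4.7), and collects the error terms into a chain $\phi$
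(Corollaries~4.9 and~4.10). It then uses locality of the Reidemeister
maps and of their homotopies (Proposition~3.4) to find the resolutions
over which $\phi$ can lie (Lemma~4.17), and counts the circles in these
resolutions (Lemma~4.18). Collari's flype invariance results for
related invariants~\cite{Col} build on this theorem, and we know of no
other proof of it.

We reprove the theorem as Theorem~\ref{thm:flype}, by a computation in
the last diagram of the flype alone. A flype does not touch two boxes
in the diagram, so the image of $\psi$ is a cycle with the same labels
as $\psi$ in those boxes. Such cycles form a group of rank two, spanned
by $\psi$ and by the boundary of one explicit element $\theta$ in
filtration level $\SL$ (Lemma~\ref{lem:cycles}). The coefficient of
$\psi$ is $\pm1$ because an isomorphism preserves primitive classes.
This is the whole argument. It needs no information about the behavior
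of $\psi$ under individual Reidemeister moves, no control of
homotopies, and no computation of the homology of the Bar-Natan
complex.

The argument also identifies $\phi$: it is a multiple of $\theta$. We
use this in Theorem~\ref{thm:diff} to show that the difference
invariant $\dpsi$ of~\cite{LNS} is preserved by every negative flype,
which answers the question in~\cite[Remark~4.20]{LNS}.

Our tools are not new. The idea of splitting a deformed Khovanov
complex according to the labels along the diagram is due to
Wehrli~\cite{Weh} and Bar-Natan--Morrison~\cite{BNM}, who used it to
reprove Lee's theorem~\cite{Lee}. The operators that detect the labels
are Khovanov's basepoint operators~\cite{Kho03}. The element $\theta$
is modeled on the one used for negative stabilization
in~\cite[Proposition~4.7]{LNS}, and its filtration level comes from the
same count of circles as in~\cite[Lemma~4.18]{LNS}. A different
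uniqueness property of $\psi$, among invariants supported on the
oriented resolution, was proved by Collari~\cite{Col}. What we add is
the observation that the labels in the two boxes already force the
conclusion of the flype theorem.

\section{Some background on closed braids}\label{sec:braids}

We draw closed braids around the origin of the plane, and number the
strand positions from the outside in. A closed braid on $n$ strands
with writhe $w$ represents a transverse link with $\SL=w-n$. All
transverse links are obtained in this way~\cite{Ben}, and two braids
give transversely isotopic links exactly when they are related by
conjugation and positive (de)stabilization~\cite{OS,Wri}.

\begin{definition}\label{def:flype}
  Fix braid words $A,B$ on $m\geq1$ strands and an integer $k$. A
  \emph{negative flype} replaces the closure $K$ of the $(m+1)$-strand
  braid $A\sigma_m^kB\sigma_m^{-1}$ by the closure $K'$ of
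  $A\sigma_m^{-1}B\sigma_m^k$. In either diagram, the \emph{boxes} are
  the two rectangles, each spanning positions $1,\dots,m$, in which $A$
  and $B$ are drawn. \emph{Flype equivalence} of transverse links is
  the relation generated by negative flypes and transverse isotopy.
\end{definition}

Note that $\SL(K)=\SL(K')$. In~\cite[Formula~(2.1)]{LNS} the flype is
realized by the following Reidemeister moves:
\begin{equation}\label{eq:moves}
\begin{aligned}
 A\sigma_m^{k}B\sigma_m^{-1}
 &\to A\sigma_m^{-1}\sigma_m^{k+1}B\sigma_m^{-1}
   &&\text{(II)}\\
 &\to A\sigma_m^{-1}\sigma_{m+1}^{-1}\sigma_m^{k+1}B\sigma_m^{-1}
   &&\text{(I)}\\
 &\to A\sigma_{m+1}^{k+1}\sigma_m^{-1}\sigma_{m+1}^{-1}B\sigma_m^{-1}
   &&\text{(III)}\\
 &\to A\sigma_m^{-1}B\sigma_{m+1}^{-1}\sigma_m^{-1}\sigma_{m+1}^{k+1}
   &&\text{(planar isotopy)}\\
 &\to A\sigma_m^{-1}B\sigma_m^{k+1}\sigma_{m+1}^{-1}\sigma_m^{-1}
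   &&\text{(III)}\\
 &\to A\sigma_m^{-1}B\sigma_m^{k+1}\sigma_m^{-1}
   &&\text{(I)}\\
 &\to A\sigma_m^{-1}B\sigma_m^{k}
   &&\text{(II)}.
\end{aligned}
\end{equation}
We will use only that this sequence \emph{avoids the boxes}: the planar
isotopies carry the boxes of $K$ to those of $K'$, and each
Reidemeister move takes place in a disk disjoint from them.

\section{Some background from Khovanov homology}\label{sec:kh}

This section contains only standard material. We set up the Bar-Natan
complex in Section~\ref{sec:complex}, and in Section~\ref{sec:maps} we
verify that Reidemeister maps do not change labels away from the move.

\subsection{The Bar-Natan complex}\label{sec:complex}

Let $L$ be an oriented link diagram with writhe $w$. We index a
complete resolution of $L$ by the set $S$ of crossings at which it
differs from the oriented resolution. The Bar-Natan complex
$(\BNcx(L),\delta)$ \cite{BN05} is Khovanov's cube complex~\cite{Kho00}
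for the Frobenius algebra $\Z[x]/(x^2-x)$. We write $x_+=1$ and
$x_-=x$, denote the multiplication by $\mu$, and take the
comultiplication
\[
\Delta(x_-)=x_-\otimes x_-,\qquad
\Delta(x_+)=x_+\otimes x_-+x_-\otimes x_+-x_+\otimes x_+ .
\]
A \emph{standard generator} of $\BNcx(L)$ is a resolution $S$ with each
circle labeled $x_+$ or $x_-$. Its gradings are
\[
\gr_h=\sum_{c\in S}\operatorname{sign}(c),\qquad
\gr_q=w+\gr_h+\#\{\text{labels }x_+\}-\#\{\text{labels }x_-\}.
\]
The differential is a signed sum of \emph{edge maps}. An edge map adds
a positive crossing to $S$ or removes a negative one, and applies $\mu$
or $\Delta$ to the circles that merge or split. The standard generators
with $\gr_q\geq j$ span a subcomplex $\Filt_j=\Filt_j\BNcx(L)$, and the
associated graded complex is the Khovanov complex.

Following~\cite{Lee,Tur,MTV}, put $\xbar=x_--x_+$. Then $\{x_-,\xbar\}$
is another $\Z$-basis of the algebra, and
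\begin{equation}\label{eq:diag}
\begin{gathered}
\mu(x_-\otimes x_-)=x_-,\qquad
\mu(\xbar\otimes\xbar)=-\xbar,\qquad
\mu(x_-\otimes\xbar)=0,\\
\Delta(x_-)=x_-\otimes x_-,\qquad
\Delta(\xbar)=\xbar\otimes\xbar .
\end{gathered}
\end{equation}
A \emph{state} is a resolution with each circle labeled $x_-$ or
$\xbar$. The states also form a basis of $\BNcx(L)$. A state over $S$
is the standard generator with all labels $x_-$, plus terms of higher
quantum grading. So it lies in $\Filt_{q(S)}$, where
\begin{equation}\label{eq:q}
q(S)=w+\gr_h(S)-\#\{\text{circles in the resolution }S\}.
\end{equation}

Let $p$ be a point of $L$ away from the crossings. The \emph{label at
$p$} of a state is the label of the circle through $p$. Let $X_p$ be
the operator that multiplies this label by $x_-$; it fixes the states
labeled $x_-$ at $p$ and kills the others. Thus a linear map commutes
with $X_p$ exactly when it sends each state to a combination of states
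with the same label at $p$. We then say that the map \emph{preserves
the label at $p$}. By~\eqref{eq:diag}, $\delta$ preserves the label at
every point.

\subsection{Reidemeister maps and labels}\label{sec:maps}

Suppose that $L'$ is obtained from $L$ by a Reidemeister move that
removes all the crossings in a disk $D$. (As in~\cite{LNS}, a move of
type III is treated by combining moves of type II with the insertion or
deletion of a six-letter braid relator, so there is no other case.)
The invariance theorem for the Bar-Natan complex~\cite{Kho00,BN05}
provides filtered chain maps $\BNcx(L)\rightleftarrows\BNcx(L')$ that
preserve $\gr_h$ and are inverse to each other up to filtered homotopy.

We use the maps defined in~\cite[Section~3.2]{LNS}, and need only the
general form of the definition. Sort the standard generators of
$\BNcx(L)$ by the resolution inside $D$ and the labels of the circles
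contained in $D$. This splits the group $\BNcx(L)$ into a direct sum of
\emph{blocks}. If a component $u$ of $\delta$ maps one block
isomorphically onto another, the two can be canceled. Namely, let $h$
be $u^{-1}$ extended by zero, and let $\pi$ and $\iota$ be the
projection and inclusion for the sum of the other blocks. Give this sum
the differential $\pi(\delta-\delta h\delta)\iota$. Then
\begin{equation}\label{eq:cancel}
\pi(1-\delta h)\qquad\text{and}\qquad(1-h\delta)\iota
\end{equation}
are inverse homotopy equivalences (cf.~\cite{BN07}; in~\cite{LNS} the
generators are canceled one pair at a time, with the same result). The
Reidemeister maps are composites of such cancellations. At the end a
single block is left, and it is identified with $\BNcx(L')$ by
forgetting the circle in $D$, if there is one.

The next fact is well known; see~\cite{Kho03,Ali}.

\begin{lemma}\label{lem:labels}
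  Both Reidemeister maps preserve the label at every point $p$ outside
  $D$.
\end{lemma}

\begin{proof}
  The circle through $p$ is never contained in $D$, so $X_p$ maps each
  block to itself. Since $X_p$ commutes with $\delta$, it commutes with
  $u$, and so with $h$. Hence it commutes with the
  maps~\eqref{eq:cancel} and with the new differential. Repeat this for
  each cancellation.
\end{proof}

Planar isotopies and reorderings of the crossings send each state to
the corresponding state up to sign, so they preserve labels too.

\section{Invariance of the filtered Plamenevskaya cycle}\label{sec:inv}

We recall the invariant in Section~\ref{sec:def} and prove the flype
theorem in Section~\ref{sec:flypes}. The last two subsections are not
needed for that theorem. They apply the same method to transverse
isotopies (Section~\ref{sec:isotopy}) and to the difference invariant
(Section~\ref{sec:diff}).

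\subsection{The definition of the cycle}\label{sec:def}

The oriented resolution of a closed braid $L$ consists of concentric
circles, one for each strand position.

\begin{definition}[{\cite[Definition~4.1]{LNS}}]
  The \emph{filtered Plamenevskaya invariants} $\psi^+(L)$ and
  $\psi^-(L)$ are the two states that label these circles alternately
  by $x_-$ and $\xbar$. They are told apart by the label of the
  outermost circle. We fix one of the two choices, the same for all
  closed braids, and write $\psi(L)$ for the resulting state.
\end{definition}

By~\eqref{eq:q}, $\psi(L)\in\Filt_{\SL(L)}\BNcx^0(L)$. Its image in
$\Filt_{\SL(L)}/\Filt_{\SL(L)+2}$ is Plamenevskaya's cycle~\cite{Pla}.

\begin{lemma}\label{lem:primitive}
  The state $\psi(L)$ is a cycle, and it does not occur in the
  differential of any state. If $L'$ is another closed braid and
  $F\colon\BNcx(L)\to\BNcx(L')$ is a quasi-isomorphism with
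  $F_*[\psi(L)]=a[\psi(L')]$ for some $a\in\Z$, then $a=\pm1$.
\end{lemma}

\begin{proof}
  By~\eqref{eq:diag}, if the edge map at a crossing takes one state to
  a nonzero multiple of another, then in both states the two arcs at
  that crossing have equal labels. In $\psi(L)$ the two labels differ
  at every crossing, which proves the first sentence. Taking the
  coefficient of $\psi(L)$ therefore defines a homomorphism
  $H^0(\BNcx(L))\to\Z$. Applying it to
  $[\psi(L)]=a\,F_*^{-1}[\psi(L')]$ shows that $a$ divides $1$.
\end{proof}

\subsection{Negative flypes}\label{sec:flypes}

\begin{theorem}[{\cite[Theorem~4.15]{LNS}}]\label{thm:flype}
  Let $K$ and $K'$ be as in Definition~\ref{def:flype}. Let
  $f\colon\BNcx(K)\to\BNcx(K')$ be induced by the
  sequence~\eqref{eq:moves}, or by any other sequence of Reidemeister
  moves that avoids the boxes. Then
  \[
  f(\psi(K))=\pm\psi(K')+\delta\phi
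  \qquad\text{for some }\phi\in\Filt_{\SL(K)}\BNcx^{-1}(K').
  \]
\end{theorem}

\begin{corollary}\label{cor:equivalence}
  If two closed braids represent flype-equivalent transverse links,
  then some sequence of Reidemeister moves between them identifies
  their classes $[\psi]\in H^0(\Filt_{\SL})$ up to sign. The same
  therefore holds for their Plamenevskaya classes in Khovanov homology.
\end{corollary}

We need two pieces of notation. Call a state of $K'$ \emph{matching} if
it has the same label as $\psi(K')$ at every point of the boxes. Let
$c$ be the crossing $\sigma_m^{-1}$ that follows $A$ in $K'$. In the
resolution $\{c\}$ the two innermost circles of the oriented resolution
are joined into one. This leaves $m$ circles, whose labels can be
prescribed independently in the boxes, so there is exactly one matching
state $\theta$ over $\{c\}$. It has homological grading $-1$, and
$q(\{c\})=w-1-m=\SL(K)$. Thus
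\begin{equation}\label{eq:theta}
\theta\in\Filt_{\SL(K)}\BNcx^{-1}(K').
\end{equation}

\begin{lemma}\label{lem:cycles}
  If a cycle $z\in\BNcx^0(K')$ is a combination of matching states,
  then $z=a\,\psi(K')+b\,\delta\theta$ for some $a,b\in\Z$.
\end{lemma}

\begin{proof}
  We first list the matching states of homological grading $0$. Suppose
  that one lies over $S$. The unoriented resolution of a crossing in a
  box would join two points with different labels, so $S$ can contain
  only $c$ and crossings of $\sigma_m^k$. The signs of the crossings in
  $S$ add up to $0$, which leaves two possibilities.
  \begin{itemize}
  \item $S=\varnothing$. Only the innermost circle misses the boxes, so
    there are two matching states. One is $\psi(K')$. In the other,
    which we call $\eta$, the two innermost circles have equal labels.
  \item $k>0$ and $S=\{c,d\}$ for a crossing $d$ of $\sigma_m^k$. The
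    strands in positions $m$ and $m+1$ form two circles, one through
    each box. So there is one matching state $\zeta_d$, and it gives
    these two circles equal labels.
  \end{itemize}

  Since $\delta$ preserves labels, $\delta\theta$ is a combination of
  matching states. Its part over $\varnothing$ comes from the split at
  $c$, and equals $\pm\eta$. So after subtracting multiples of the
  cycles $\psi(K')$ and $\delta\theta$, we may assume that
  $z=\sum_d n_d\zeta_d$. The edge map at $c$ merges two equally labeled
  circles of $\zeta_d$, so $\delta\zeta_d$ has a nonzero part over
  $\{d\}$. For $d'\neq d$, $\delta\zeta_{d'}$ has no part over $\{d\}$.
  Hence $\delta z=0$ forces every $n_d$ to vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flype}]
  The states $\psi(K)$ and $\psi(K')$ have the same labels in the
  boxes, and $f$ preserves these labels by Lemma~\ref{lem:labels}. So
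  the cycle $f(\psi(K))$ is a combination of matching states, and
  Lemma~\ref{lem:cycles} gives
  \begin{equation}\label{eq:image}
  f(\psi(K))=a\,\psi(K')+b\,\delta\theta .
  \end{equation}
  By Lemma~\ref{lem:primitive}, $a=\pm1$. By~\eqref{eq:theta}, we may
  take $\phi=b\,\theta$.
\end{proof}

\begin{remark}
  The proof applies to any quasi-isomorphism that preserves the labels
  in the boxes. It therefore also covers Bar-Natan's choice of
  Reidemeister maps~\cite{BN05}, which are given by cobordisms that are
  products away from the move. The reverse of the
  sequence~\eqref{eq:moves} is covered by exchanging $A$ and $B$.
\end{remark}

\subsection{Transverse isotopies}\label{sec:isotopy}

To deduce the corollary we need the transverse invariance of $\psi$,
first proved in~\cite[Theorem~4.2]{LNS}. It too can be read off from
the labels.

\begin{proof}[Proof of Corollary~\ref{cor:equivalence}]
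  By Theorem~\ref{thm:flype} and the transverse Markov
  theorem~\cite{OS,Wri}, it is enough to treat closed braids $L$ and
  $L'$, where $L'$ is obtained from $L$ by a positive destabilization,
  by deleting $\sigma_i^{\pm1}\sigma_i^{\mp1}$, or by deleting a
  six-letter braid relator. In each case $\SL(L)=\SL(L')$, and
  $\psi(L)$ and $\psi(L')$ have the same labels outside the disk $D$ of
  the move. Since $L'$ has no crossings or closed components in $D$, no
  other state of $L'$ has these labels. By Lemmas~\ref{lem:labels}
  and~\ref{lem:primitive}, the map $\BNcx(L)\to\BNcx(L')$ sends
  $\psi(L)$ to $\pm\psi(L')$. The map in the other direction induces
  the inverse isomorphism on $H^0(\Filt_{\SL})$, so it also preserves
  $[\psi]$ up to sign. For the last sentence of the corollary, pass to
  $\Filt_{\SL}/\Filt_{\SL+2}$.
\end{proof}

\begin{remark}
  By~\cite[Proposition~2.8]{LNS}, two transverse links are
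  flype-equivalent if and only if they are pushoffs of Legendrian links
  related by $\SZ$ moves. So Corollary~\ref{cor:equivalence} can also
  be read as invariance under $\SZ$ moves. That proposition is purely
  geometric; we do not reprove it, and no proof in this paper uses it.
\end{remark}

\subsection{The difference invariant}\label{sec:diff}

The states $\psi^+(L)$ and $\psi^-(L)$ have the same term of lowest
quantum grading, so $\dpsi(L)=\psi^+(L)-\psi^-(L)$ lies in
$\Filt_{\SL(L)+2}$. For $k\geq0$, the next result
is~\cite[Theorem~4.19]{LNS}.

\begin{theorem}\label{thm:diff}
  Let $K$, $K'$ and $f$ be as in Theorem~\ref{thm:flype}, with $k$ any
  integer. Then
  \[
  f(\dpsi(K))=\pm\dpsi(K')+\delta\phi
  \qquad\text{for some }\phi\in\Filt_{\SL(K)+2}\BNcx^{-1}(K').
  \]
\end{theorem}

\begin{proof}
  Write $\SL$ for $\SL(K)=\SL(K')$. For the two choices of $\psi$,
  Equation~\eqref{eq:image} reads
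  \[
  f(\psi^\pm(K))=a_\pm\psi^\pm(K')+b_\pm\,\delta\theta^\pm,
  \qquad a_+,a_-\in\{1,-1\}.
  \]
  Since $\theta^+-\theta^-\in\Filt_{\SL+2}$, it suffices to show that
  $a_+=a_-$ and $b_+=b_-$.

  For the first equality we adapt Rasmussen's argument with the quantum
  grading modulo $4$~\cite{Ras}. On either complex, let $T$ be the map
  that exchanges the labels $x_-$ and $\xbar$ in each state over $S$
  and multiplies by $(-1)^{(q(S)-\SL)/2}$. The exchange commutes with
  $\Delta$ and anticommutes with $\mu$, while $q(S)$ is unchanged by a
  split and increases by $2$ under a merge. So $T$ is a chain map. The
  exchange sends $x_+$ to $-x_+$ and $x_-$ to $x_--x_+$. So $T$ is
  filtered, and acts on $\Filt_{\SL+2i}/\Filt_{\SL+2i+2}$ as $(-1)^i$.

  Define the \emph{level} of a nonzero rational homology class to be
  the largest $i$ for which it has a representative
  $z\in\Filt_{\SL+2i}$. If $T$ acts on the class by a sign $e$, then
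  $(z+eTz)/2$ is another representative, and maximality of $i$ forces
  $e=(-1)^i$. The classes $[\psi^+\pm\psi^-]$ are nonzero by
  Lemma~\ref{lem:primitive}, and $T$ exchanges $\psi^+$ and $\psi^-$.
  So the sum has even level and the difference has odd level. The
  filtered homotopy equivalence $f$ preserves levels, so it cannot take
  the class of the difference to plus or minus the class of the sum.
  Hence $a_+=a_-$.

  It follows that $b_+\delta\theta^+-b_-\delta\theta^-$, which equals
  $f(\dpsi(K))-a_+\dpsi(K')$, lies in $\Filt_{\SL+2}$. The standard
  generator over $\varnothing$ with all labels $x_-$ has quantum
  grading $\SL$. It has the same coefficient in $\delta\theta^+$ as in
  $\delta\theta^-$, namely the sign of the edge from $\{c\}$ to
  $\varnothing$. Hence $b_+=b_-$.
\end{proof}

\end{document}
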